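\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Heat trace of the fractional Laplacian on polygons\\ and spectral determination of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
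Let $\lambda_1,\lambda_2,\dots$ be the Dirichlet eigenvalues of $(-\Delta)^{\alpha/2}$ in a plane polygon $\Omega$ with interior angles $\theta_v$. We prove that, for all $0<\alpha<2$, as $t\downarrow0$,
\[
\sum_{n}e^{-\lambda_nt}=\frac{C_1\abs\Omega}{t^{2/\alpha}}-\frac{C_2\abs{\partial\Omega}}{t^{1/\alpha}}+\sum_v\gamma_\alpha(\theta_v)+C_3\,\En_\Omega(-4-2\alpha)\,t^2+o(t^2),
\]
where $\En_\Omega(s)$ is the meromorphic continuation of $\iint_{\Omega\times\Omega}\abs{x-y}^s\,dx\,dy$. The polygon may be non-convex and may have holes. The first two terms are due to Ba\~nuelos, Kulczycki and Siudeja. The third is the analogue of the classical corner term, and the fourth has no counterpart for the Laplacian. As consequences, for every $\alpha$ the spectrum determines a triangle among triangles and a parallelogram among parallelograms, and the drums of Gordon, Webb and Wolpert have different spectra for all but finitely many $\alpha$.
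\end{abstract}

\section{Introduction}\label{sec:intro}

Let $0<\alpha<2$, and let $X$ be the isotropic $\alpha$-stable process in $\R^2$ started at the origin, so that $\E\,e^{i\langle\xi,X_t\rangle}=e^{-t\abs\xi^\alpha}$. Denote the density of $X_t$ by $p_t$ and the density of the L\'evy measure by
\[
\nu(x)=\kappa\abs x^{-2-\alpha},\qquad \kappa=\frac{2^\alpha\,\Gamma(1+\alpha/2)}{\pi\,\abs{\Gamma(-\alpha/2)}}.
\]
Killing the process when it leaves a bounded open set $\Omega$ corresponds to the operator $(-\Delta)^{\alpha/2}$ with zero condition outside $\Omega$. We call its eigenvalues $\lambda_1\le\lambda_2\le\dots$, listed with multiplicity, the \emph{$\alpha$-spectrum} of $\Omega$. The heat trace is
\[
Z_\Omega(t)=\sum_{n=1}^\infty e^{-\lambda_nt},\qquad t>0.
\]
By a \emph{polygon} we mean a bounded open set which is the interior of its closure and whose boundary consists of finitely many disjoint simple closed polygonal lines.

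For the Laplacian, that is, for $\alpha=2$, the trace of a polygon with interior angles $\theta_v$ satisfies
\begin{equation}\label{eq:classical}
Z_\Omega(t)=\frac{\abs\Omega}{4\pi t}-\frac{\abs{\partial\Omega}}{8\sqrt{\pi t}}+\sum_v\frac{\pi^2-\theta_v^2}{24\pi\theta_v}+O(e^{-c/t});
\end{equation}
see Kac~\cite{Kac66} and van den Berg and Srisatkunarajah~\cite{BS88}. Durso~\cite{Du88} proved that the spectrum of the Laplacian determines a triangle among triangles. Grieser and Maronna~\cite{GM13} deduced this from~\eqref{eq:classical} alone, and Lu and Rowlett~\cite{LR15} treated parallelograms. On the other hand, Gordon, Webb and Wolpert~\cite{GWW92} found non-congruent polygons with the same spectrum.

For $\alpha<2$ the leading term of $Z_\Omega$ is due to Blumenthal and Getoor~\cite{BG59}. The perimeter term was found by Ba\~nuelos and Kulczycki~\cite{BK08} for $C^{1,1}$ domains and by Ba\~nuelos, Kulczycki and Siudeja~\cite{BKS09} for Lipschitz domains; related two-term formulas are proved in~\cite{FG16,Iv16}. The problem of going beyond the second term is raised in~\cite{BY13,AB15}, with smooth boundaries in mind. For polygons the best result we know of is that of~\cite{BKS09}, with remainder $o(t^{-1/\alpha})$. We obtain the full analogue of~\eqref{eq:classical} and find that the exponentially small remainder is replaced by a new spectral invariant.

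Let $\PP_t$ be the law of the bridge of $X$ from $0$ to $0$ of duration $t$, with expectation $\E_t$. Under this law, $K$ stands for the closure of the range of the path, and $h_K(u)=\max_{y\in K}\langle y,u\rangle$ for its support function. The \emph{Riesz energy} of $\Omega$ is
\begin{equation}\label{eq:energy}
\En_\Omega(s)=\iint_{\Omega\times\Omega}\abs{x-y}^s\,dx\,dy,\qquad \operatorname{Re}s>-2.
\end{equation}
For a polygon it extends to a meromorphic function on $\mathbb C$ with no poles outside $\{-2,-3,-4\}$; see Lemma~\ref{lem:energy}.

\begin{theorem}\label{th:trace}
For every $0<\alpha<2$ there is a function $\gamma_\alpha\colon(0,2\pi)\to\R$ such that every polygon $\Omega$ with interior angles $\theta_v$ satisfies, as $t\downarrow0$,
\begin{equation}\label{eq:main}
Z_\Omega(t)=\frac{C_1\abs\Omega}{t^{2/\alpha}}-\frac{C_2\abs{\partial\Omega}}{t^{1/\alpha}}+\sum_v\gamma_\alpha(\theta_v)+C_3\,\En_\Omega(-4-2\alpha)\,t^2+o(t^2).
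\end{equation}
Here $C_1=p_1(0)$, $C_2=p_1(0)\,\E_1h_K(u)$ for any unit vector $u$, and $C_3=\kappa^2/2$; all three are positive. If $0<\theta<\pi$ and the unit vectors $u,u'$ make the angle $\pi-\theta$, then
\begin{equation}\label{eq:gamma}
\gamma_\alpha(\theta)=\frac{p_1(0)}{\sin\theta}\,\E_1\bigl[h_K(u)h_K(u')+h_K(u)^2\cos\theta\bigr].
\end{equation}
\end{theorem}

A formula for $\gamma_\alpha$ valid for all angles is given in~\eqref{eq:gamma-all}. The term of order $t^2$ comes from loops that make one long jump and then jump back. It therefore depends on the relative position of distant parts of $\Omega$. For triangles its coefficient is negative, by~\eqref{eq:triangle-energy}, so the order $t^2$ does occur.

We have no closed form for $\gamma_\alpha$, and so the argument of~\cite{GM13} does not carry over. The fourth term, however, is explicit, and for triangles it can take the place of the third.

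\begin{theorem}\label{th:inverse}
Let $0<\alpha<2$.
\begin{enumerate}
\item[\textup{(a)}] Two triangles with the same $\alpha$-spectrum are congruent.
\item[\textup{(b)}] Two parallelograms with the same $\alpha$-spectrum are congruent.
\end{enumerate}
\end{theorem}

The fourth term also separates polygons that the Laplacian cannot tell apart. In their standard form (see~\cite{Dr97}), the drums of Gordon, Webb and Wolpert are similar to the octagons with consecutive vertices
\begin{equation}\label{eq:gww}
\begin{aligned}
&(0,0),\ (0,1),\ (2,3),\ (2,2),\ (3,2),\ (2,1),\ (1,1),\ (1,0);\\
&(1,0),\ (0,1),\ (0,2),\ (2,2),\ (2,3),\ (3,2),\ (2,1),\ (1,1).
\end{aligned}
\end{equation}

\begin{theorem}\label{th:gww}
If two polygons have the same $\alpha$-spectrum for infinitely many $\alpha\in(0,2)$, then the distance between two independent uniform points has the same law in both. In particular, the drums~\eqref{eq:gww} have different $\alpha$-spectra for all but finitely many $\alpha\in(0,2)$.
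\end{theorem}

We do not show that the exceptional set is empty. For the identification of generic polygons from the law of the distance, see O'Hara~\cite{OH26}.

Several ingredients of the proofs have appeared before in other settings. Heat traces of convex polygons were related to the convex hull of the Brownian bridge by Goldman~\cite{Go96}. The continuation of~\eqref{eq:energy} is studied in~\cite{OS18,OH26}. Nonlocal coefficients are known to occur in the trace of fractional Schr\"odinger operators~\cite{Ac14} and in the nonlocal heat content~\cite{GL22}. The recognition of triangles from chord lengths is treated in~\cite{Ga82,MS26}. What we add are the last two terms of~\eqref{eq:main}, the monotonicity behind Proposition~\ref{prop:triangle}, and the resulting Theorems~\ref{th:inverse} and~\ref{th:gww}.

In Section~\ref{sec:erosion} we compute the area of the set of translations that place a small compact set inside a polygon. In Section~\ref{sec:bridges} we apply this to the range of the bridge and obtain Theorems~\ref{th:trace} and~\ref{th:gww}. The two parts of Theorem~\ref{th:inverse} are proved in Sections~\ref{sec:triangles} and~\ref{sec:parallelograms}.

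\section{The erosion formula}\label{sec:erosion}

Let $\KK$ be the space of compact subsets of $\R^2$ containing the origin, with the Hausdorff metric $d_H$, and put $\norm K=\max_{y\in K}\abs y$. Fix a polygon $\Omega$ and consider the area of its erosion by $K\in\KK$,
\[
F(K)=\abs{\{x\in\R^2:x+K\subset\Omega\}}.
\]
The set of pairs $(x,K)$ with $x+K\subset\Omega$ is open, so $F$ is a Borel function.

For a vertex $v$, let $W_v$ be the open infinite wedge with apex $v$ that coincides with $\Omega$ near $v$. Let $U$ be either $\Omega$ or one of these wedges. To each edge $e$ of $U$, with outer unit normal $u_e$, we attach the strip
\[
S_e(K)=\{y-ru_e:\ y\in e,\ 0<r\le h_K(u_e)\},
\]
and we put
\begin{equation}\label{eq:delta}
\delta_U(x,K)=\ind\{x+K\subset U\}-\ind_U(x)+\sum_e\ind_{S_e(K)}(x),\qquad q_v(K)=\int_{\R^2}\delta_{W_v}(x,K)\,dx.
\end{equation}
Finally, with sums over the edges and the vertices of $\Omega$, let
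\begin{equation}\label{eq:P}
P(K)=\abs\Omega-\sum_e\abs e\,h_K(u_e)+\sum_vq_v(K).
\end{equation}

\begin{lemma}\label{lem:erosion}
We have $\abs{q_v(K)}\le C\norm K^2$ and $q_v(rK)=r^2q_v(K)$ for $r>0$. There is $r_0>0$ such that
\[
F(K)=P(K)\qquad\text{whenever }\norm K\le r_0.
\]
Both $F$ and $P$ are continuous at every finite set $K\in\KK$.
\end{lemma}

\begin{proof}
Let $D$ be the closed disc with centre $x$ and radius $\norm K$. It contains $x+K$, and it meets $e$ if $x\in S_e(K)$. Hence $\delta_U(x,K)=0$ if $D$ meets no edge of $U$. Suppose that $D$ contains no vertex and meets exactly one edge $e$. Within $D$ the set $U$ then agrees with a half-plane $\{y:\langle y,u_e\rangle<b\}$. In this case
\[
x\in U\ \text{ and }\ x+K\not\subset U
\quad\Longleftrightarrow\quad 0<b-\langle x,u_e\rangle\le h_K(u_e)
\quad\Longleftrightarrow\quad x\in S_e(K),
\]
and again $\delta_U(x,K)=0$.

Consequently there is $L>1$, depending only on the angles of $\Omega$, such that $\delta_{W_v}(x,K)=0$ for $\abs{x-v}>L\norm K$. This gives the bound on $q_v$. Homogeneity follows by dilating about $v$.

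Choose $r_0$ so small that non-adjacent edges of $\Omega$ are more than $2r_0$ apart, the discs of radius $(L+2)r_0$ about the vertices are disjoint, and $\Omega$ agrees with $W_v$ in the disc about $v$. Let $\norm K\le r_0$. Then $\delta_\Omega(x,K)=\delta_{W_v}(x,K)$ if $\abs{x-v}\le L\norm K$, and $\delta_\Omega(x,K)=0$ if there is no such vertex. Thus $\delta_\Omega=\sum_v\delta_{W_v}$, and integration over $x$ gives $F(K)=P(K)$.

Now let $K_n\to K$ with $K$ finite. Then $\ind\{x+K_n\subset U\}\to\ind\{x+K\subset U\}$ for all $x$ outside the null set $\bigcup_{y\in K}(\partial U-y)$. The indicators of the strips also converge almost everywhere, since $h_{K_n}\to h_K$. Dominated convergence gives the last assertion.
\end{proof}

If $\theta_v=\theta<\pi$, then $q_v$ is explicit. Let $h$ and $h'$ be the values of $h_K$ at the two outer normals of $W_v$. The erosion removes from $W_v$ two obliquely cut half-strips of widths $h$ and $h'$, which overlap in a parallelogram of area $hh'/\sin\theta$. They differ from the corresponding strips $S_e(K)$ by triangles of signed areas $\frac12h^2\cot\theta$ and $\frac12h'^2\cot\theta$. Hence
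\begin{equation}\label{eq:q-convex}
q_v(K)=\frac{hh'}{\sin\theta}+\frac{h^2+h'^2}{2}\cot\theta.
\end{equation}

For two-point sets, Lemma~\ref{lem:erosion} yields the continuation of the energy.

\begin{lemma}\label{lem:energy}
The function $\En_\Omega$ extends meromorphically to $\mathbb C$, with no poles outside $\{-2,-3,-4\}$. For real $s<-4$,
\begin{equation}\label{eq:finite-part}
\En_\Omega(s)=\int_{\R^2}\abs z^s\,(F-P)(\{0,z\})\,dz.
\end{equation}
\end{lemma}

\begin{proof}
We have $F(\{0,z\})=\abs{\Omega\cap(\Omega-z)}$, so that $\En_\Omega(s)=\int\abs z^sF(\{0,z\})\,dz$ for $\operatorname{Re}s>-2$. The three terms of~\eqref{eq:P}, evaluated at $\{0,z\}$, are positively homogeneous in $z$ of degrees $k=0,1,2$. Let $b_k$ be their integrals over the unit circle. By Lemma~\ref{lem:erosion},
\[
\En_\Omega(s)=\int_{\abs z>r_0}\abs z^sF(\{0,z\})\,dz+\sum_{k=0}^2\frac{b_k\,r_0^{s+k+2}}{s+k+2}.
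\]
The integral is an entire function of $s$, because $\Omega$ is bounded. For $s<-4$ the sum equals $-\int_{\abs z>r_0}\abs z^sP(\{0,z\})\,dz$, and~\eqref{eq:finite-part} follows.
\end{proof}

\section{Stable bridges: proofs}\label{sec:bridges}

We use three standard facts. First, by scaling and~\cite[Theorem~2.1]{BG60},
\begin{equation}\label{eq:density}
p_t(x)\le Ct\abs x^{-2-\alpha},\qquad\quad \frac{p_t(x)}{t\,\nu(x)}\to1\quad\text{as }t\abs x^{-\alpha}\to0.
\end{equation}
Second, for $\tau_r=\inf\{s:\abs{X_s}\ge r\}$, L\'evy's maximal inequality and~\eqref{eq:density} give
\begin{equation}\label{eq:exit}
\PP[\tau_r\le t]\le Ctr^{-\alpha}.
\end{equation}
Third, the bridge has c\`adl\`ag paths tending to $0$ at time $t$, and for a stopping time $\tau$ and a bounded $\mathcal F_\tau$-measurable variable $H$,
\begin{equation}\label{eq:bridge}
p_t(0)\,\E_t[H;\,\tau<t]=\E\bigl[H\,p_{t-\tau}(X_\tau);\,\tau<t\bigr];
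\end{equation}
see~\cite[Proposition~1]{FPY93}. Taking $\tau=\tau_r$ and $H=1$, we deduce from these facts that
\begin{equation}\label{eq:tail}
p_t(0)\,\PP_t\bigl[\norm K>r\bigr]\le Ct^2r^{-2-2\alpha},\qquad r,t>0.
\end{equation}
In particular $\E_1\norm K^2<\infty$, although $X_1$ itself has infinite variance.

The next proposition says that a bridge of short duration whose range is not small looks like a pair of points.

\begin{proposition}\label{prop:two-jumps}
Let $\Phi$ be a Borel function on $\KK$ such that $\abs{\Phi(K)}\le C\norm K^2$, and $\Phi(K)=0$ for $\norm K\le r_0$, where $r_0>0$. If $\Phi$ is continuous at every set $\{0,z\}$, then
\[
\lim_{t\downarrow0}\frac{p_t(0)}{t^2}\,\E_t\Phi(K)=\frac12\int_{\R^2}\Phi(\{0,z\})\,\nu(z)^2\,dz.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:tail}, the sets with $\norm K>R/2$ contribute $O(R^{-2\alpha})$ to the expression on the left, uniformly in $t$. The same bound holds for their contribution on the right. After multiplying $\Phi$ by a continuous cut-off function of $\norm K$, we may therefore assume that $\Phi$ is bounded and vanishes for $\norm K\ge R$. The function $\varphi(z)=\Phi(\{0,z\})$ is then continuous and supported in $r_0\le\abs z\le R$. Since $\Phi$ is continuous at each point of the compact family $\{\{0,z\}:\abs z\le R+1\}$,
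\[
\omega(\eta)=\sup\bigl\{\abs{\Phi(K)-\varphi(z)}:d_H(K,\{0,z\})\le\eta\bigr\}\to0\qquad\text{as }\eta\downarrow0.
\]

Fix $0<\eta<r_0$ and put
\[
\tau=\tau_\eta,\qquad \sigma=\inf\bigl\{s\ge\tau:\ \abs{X_s}\ge\eta\text{ and }\abs{X_s-X_\tau}\ge\eta\bigr\}.
\]
The strong Markov property and~\eqref{eq:exit} give $\PP[\sigma<t]\le(Ct\eta^{-\alpha})^2$. Since $\abs{X_\sigma}\ge\eta$, it follows from~\eqref{eq:bridge} and~\eqref{eq:density} that $p_t(0)\,\PP_t[\sigma<t]=O(t^3)$.

If $\tau\ge t$, then $\norm K\le\eta$ and $\Phi(K)=0$. If $\tau<t\le\sigma$, then $d_H(K,\{0,X_\tau\})\le\eta$. In that case $\abs{\Phi(K)-\varphi(X_\tau)}$ is at most $\omega(\eta)$, and it vanishes unless $\norm K>r_0$. Using~\eqref{eq:tail} with $r=r_0$, we obtain
\begin{equation}\label{eq:replace}
\limsup_{t\downarrow0}\frac{p_t(0)}{t^2}\,\Bigl|\E_t\Phi(K)-\E_t[\varphi(X_\tau);\,\tau<t]\Bigr|\le Cr_0^{-2-2\alpha}\,\omega(\eta).
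\end{equation}

Next, by~\eqref{eq:bridge}, \eqref{eq:density} and~\eqref{eq:exit},
\[
p_t(0)\,\E_t[\varphi(X_\tau);\,\tau<t]=\E\bigl[(t-\tau)\,\varphi(X_\tau)\,\nu(X_\tau);\,\tau<t\bigr]+o(t^2).
\]
Up to and including time $\tau$, the process can reach the support of $\varphi$ only by a jump at time $\tau$. By the compensation formula for the jumps of $X$, the last expectation equals
\[
\E\int_0^{t\wedge\tau}(t-s)\,\psi(X_s)\,ds,\qquad\text{where}\quad \psi(y)=\int_{\R^2}\varphi(z)\,\nu(z)\,\nu(z-y)\,dz.
\]
The function $\psi$ is continuous on the disc $\abs y\le\eta$. Moreover, almost surely $\tau>0$ and $X_s\to0$ as $s\downarrow0$. By dominated convergence, this expectation is $\frac12\psi(0)t^2+o(t^2)$. It remains to insert this into~\eqref{eq:replace} and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trace}]
We first show that
\begin{equation}\label{eq:trace}
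Z_\Omega(t)=p_t(0)\,\E_tF(K).
\end{equation}
Let $\zeta_x=\inf\{s\ge0:x+X_s\notin\Omega\}$. The trace is the integral over $x\in\Omega$ of the diagonal value of the killed transition density, which is $p_t(0)-\E[p_{t-\zeta_x}(X_{\zeta_x});\,\zeta_x<t]$; see~\cite[Section~1]{BK08}. By~\eqref{eq:bridge} this value equals $p_t(0)\,\PP_t[\zeta_x\ge t]$. For a fixed path, with $V=\R^2\setminus\overline\Omega$,
\[
V-K\subset\{x:\zeta_x<t\}\subset\overline V-K=\{x:x+K\not\subset\Omega\}.
\]
Every point of $\overline V-K$ is the vertex of an open circular sector contained in $V-K$. The difference of these two sets thus has no density points and is a null set. Fubini's theorem now gives~\eqref{eq:trace}.

Write $F=P+(F-P)$. The law of $K$ under $\PP_t$ is that of $t^{1/\alpha}K$ under $\PP_1$, it is invariant under rotations, and $p_t(0)=t^{-2/\alpha}p_1(0)$. The terms of~\eqref{eq:P} are integrable by~\eqref{eq:tail}, and they are homogeneous of degrees $0$, $1$ and $2$. Hence, for all $t>0$,
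\[
p_t(0)\,\E_tP(K)=C_1\abs\Omega\,t^{-2/\alpha}-C_2\abs{\partial\Omega}\,t^{-1/\alpha}+\sum_v\gamma_\alpha(\theta_v),
\]
where
\begin{equation}\label{eq:gamma-all}
\gamma_\alpha(\theta_v)=p_1(0)\,\E_1q_v(K)
\end{equation}
depends on the wedge $W_v$ only through its angle. Formula~\eqref{eq:gamma} follows from~\eqref{eq:q-convex}. We have $C_2>0$ because the position of the bridge at time $1/2$ has a positive density.

By Lemma~\ref{lem:erosion}, Proposition~\ref{prop:two-jumps} applies to $\Phi=F-P$. Since $\nu(z)^2=\kappa^2\abs z^{-4-2\alpha}$, formula~\eqref{eq:finite-part} shows that
\[
p_t(0)\,\E_t(F-P)(K)=\tfrac12\kappa^2\,\En_\Omega(-4-2\alpha)\,t^2+o(t^2).
\]
Adding the two contributions to~\eqref{eq:trace} proves~\eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:polytopes}
The argument also covers convex polytopes $\Omega=\{x\in\R^d:\langle x,u_i\rangle<b_i,\ i\le m\}$. Here $F(K)$ is the volume of the polytope with right-hand sides $b_i-h_K(u_i)$. As a function of the right-hand sides, the volume is continuous and is given by a polynomial of degree at most $d$ on each cone of a finite polyhedral fan. For small $K$, therefore, $F(K)$ is a sum of continuous functions homogeneous of degrees $0,\dots,d$. The exponent in~\eqref{eq:tail} becomes $-d-2\alpha$, so Proposition~\ref{prop:two-jumps} holds for $\abs{\Phi(K)}\le C\norm K^d$. With $\nu(x)=\kappa_d\abs x^{-d-\alpha}$ and suitable constants $a_k(\Omega)$, we get
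\[
Z_\Omega(t)=\sum_{k=0}^da_k(\Omega)\,t^{(k-d)/\alpha}+\tfrac12\kappa_d^2\,\En_\Omega(-2d-2\alpha)\,t^2+o(t^2).
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:gww}]
The four terms of~\eqref{eq:main} have different orders in $t$, so each coefficient is determined by the $\alpha$-spectrum. If the spectra of $\Omega$ and $\Omega'$ agree for infinitely many $\alpha$, then $\En_\Omega-\En_{\Omega'}$ has infinitely many zeros in $[-8,-4]$. This function is meromorphic on all of $\mathbb C$, and so it vanishes identically. The moments of the distance between two independent uniform points of $\Omega$ are $\En_\Omega(k)/\En_\Omega(0)$, $k\ge0$. They determine its law, since the distance is bounded.

The largest point of the support of this law is the diameter of $\Omega$. The two drums~\eqref{eq:gww} have diameters $\sqrt{13}$ and $\sqrt{10}$, which proves the second assertion.
\end{proof}

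\section{Triangles}\label{sec:triangles}

Let $T$ be a triangle with sides $a,b,c$, opposite angles $A,B,C$, altitudes $h_a,h_b,h_c$ and circumradius $R$. Let $w(\phi)$ be the length of the projection of $T$ onto a line of direction $\phi$, and put
\[
I_p=\int_0^\pi w(\phi)^p\,d\phi,\qquad p\in\R.
\]
The longest chord of $T$ in the direction $\phi$ has length $\ell=2\abs T/w(\phi+\pi/2)$. If $z$ has this direction and $\abs z<\ell$, then $T\cap(T-z)$ is homothetic to $T$ with ratio $1-\abs z/\ell$; otherwise it is empty. Integration in polar coordinates gives
\begin{equation}\label{eq:triangle-energy}
\En_T(s)=\frac{2\,(2\abs T)^{s+3}}{(s+2)(s+3)(s+4)}\,I_{-s-2},
\end{equation}
first for $s>-2$ and then, by continuation, for all $s\ne-2,-3,-4$. We have $\En_T(0)=\abs T^2$. Also $\En_T(2)=\abs T^2(a^2+b^2+c^2)/18$, by the formula for the moment of inertia of a triangle. Therefore
\begin{equation}\label{eq:special}
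I_0=\pi,\qquad I_{-2}=\frac{3}{2\abs T},\qquad I_{-4}=\frac{5(a^2+b^2+c^2)}{48\abs T^3}.
\end{equation}

By Theorem~\ref{th:trace} and~\eqref{eq:triangle-energy}, the $\alpha$-spectrum of $T$ determines its area, its perimeter and $I_{2+2\alpha}$. Theorem~\ref{th:inverse}(a) is thus a consequence of the following fact.

\begin{proposition}\label{prop:triangle}
For every $p>1$, a triangle is determined up to congruence by its area, its perimeter and $I_p$.
\end{proposition}

We regard $I_p$ as a function of $(a,b,c)$ and begin by computing its gradient.

\begin{lemma}\label{lem:gradient}
For every real $p$,
\begin{equation}\label{eq:gradient}
\frac{\partial I_p}{\partial a}=h_a^{p-1}+(p-1)\,a^{p-1}\int_B^{\pi-C}\sin^{p-2}\phi\,d\phi,
\end{equation}
and the other derivatives are obtained by cyclic permutation.
\end{lemma}

\begin{proof}
Consider a line through the vertex opposite to $a$ that meets the side $a$. Its angle $\phi$ with this side ranges from $B$ to $\pi-C$, and the projection of $T$ along it has length $a\sin\phi$. The directions obtained in this way from the three vertices partition the set of all directions, up to endpoints. Hence
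\[
I_p=\sum_{\mathrm{cyc}}a^p\int_B^{\pi-C}\sin^p\phi\,d\phi.
\]
We differentiate, using $a\sin B=h_c$, $a\sin C=h_b$ and $dA+dB+dC=0$:
\[
dI_p=\sum_{\mathrm{cyc}}\Bigl(p\,a^{p-1}\int_B^{\pi-C}\sin^p\phi\,d\phi\Bigr)da+\sum_{\mathrm{cyc}}h_a^p\,dA.
\]
The law of cosines gives $h_a\,dA=da-\cos C\,db-\cos B\,dc$, and so
\[
\frac{\partial I_p}{\partial a}=p\,a^{p-1}\int_B^{\pi-C}\sin^p\phi\,d\phi+h_a^{p-1}-h_b^{p-1}\cos C-h_c^{p-1}\cos B.
\]
Now substitute $p\sin^p\phi=(p-1)\sin^{p-2}\phi-(\sin^{p-1}\phi\cos\phi)'$. The boundary terms cancel the last two summands, and~\eqref{eq:gradient} remains.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
\emph{Step 1: the triangles with given area and perimeter.}
Fix the area $\abs T$ and the semiperimeter $m$. By Heron's formula, the numbers $m-a$, $m-b$, $m-c$ are the roots of $x^3-mx^2+yx-\abs T^2/m$ for some $y$. Conversely, three positive roots of such a cubic define a triangle with the given area and perimeter. The roots are the solutions of
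\[
mx-x^2+\frac{\abs T^2}{mx}=y.
\]
On $(0,\infty)$ the left-hand side runs from $+\infty$ to $-\infty$ and has at most two critical points. Hence the triangles in question are parametrized by a closed interval of values of $y$. In its interior the sides satisfy $a>b>c$ and depend smoothly on $y$, with $db/dy<0$. It suffices to prove that $dI_p/dy>0$ there.

We have $d\abs T=R(\cos A\,da+\cos B\,db+\cos C\,dc)$ and $\cos A<\cos B<\cos C$. So the derivative of $(a,b,c)$ with respect to $y$ is a positive multiple of $(\lambda,-1,\mu)$, where
\begin{equation}\label{eq:weights}
\lambda,\mu>0,\qquad \lambda+\mu=1,\qquad \lambda\cos A+\mu\cos C=\cos B.
\end{equation}
Let $D(p)$ be the derivative of $I_p$ along $(\lambda,-1,\mu)$. From now on the triangle is fixed and $p$ varies.

\smallskip
\emph{Step 2: an integral representation.}
For $\rho<a$ put $f_a(\rho)=(1-\rho^2/a^2)^{-1/2}$. Let $n_a(\rho)$ be the number of solutions $\phi\in(B,\pi-C)$ of $a\sin\phi=\rho$, and interpret $n_af_a$ as $0$ for $\rho\ge a$. Define $f_b,n_b$ and $f_c,n_c$ cyclically. Note that $h_a<h_b<h_c$ and that, by~\eqref{eq:weights},
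\[
\lambda h_a^{p-1}-h_b^{p-1}+\mu h_c^{p-1}=(p-1)\Bigl(\mu\int_{h_b}^{h_c}\rho^{p-2}\,d\rho-\lambda\int_{h_a}^{h_b}\rho^{p-2}\,d\rho\Bigr).
\]
The substitution $\rho=a\sin\phi$ in~\eqref{eq:gradient} and its cyclic versions now gives
\[
D(p)=(p-1)M(p),\qquad M(p)=\int_{h_a}^a\rho^{p-2}N(\rho)\,d\rho,
\]
with the integrable function
\[
N=\mu\ind_{(h_b,h_c)}-\lambda\ind_{(h_a,h_b)}+\lambda n_af_a-n_bf_b+\mu n_cf_c.
\]
Up to finitely many points, $n_a=\ind_{(h_b,a)}+\ind_{(h_c,a)}$, and
\begin{align*}
n_b&=\ind_{(h_a,b)}+\ind_{(h_c,b)},& n_c&=\ind_{(h_a,c)}+\ind_{(h_b,c)}&&\text{if }A<\pi/2,\\
n_b&=\ind_{(h_a,h_c)},& n_c&=\ind_{(h_a,h_b)}&&\text{if }A\ge\pi/2.
\end{align*}

\smallskip
\emph{Step 3: $N$ changes sign at most three times and is positive near $a$.}
We have $1<f_a<f_b$ on $(0,b)$. Further,
\begin{equation}\label{eq:S}
S=\lambda f_a-f_b+\mu f_c>0\qquad\text{on }(0,c).
\end{equation}
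Indeed, $f_a,f_b,f_c$ are the values at $x=\cos A,\cos B,\cos C$ of
\[
x\mapsto\Bigl(1-\frac{\rho^2}{4R^2(1-x^2)}\Bigr)^{-1/2}.
\]
This function is strictly convex on the subinterval of $(-1,1)$ where it is defined, so~\eqref{eq:S} follows from~\eqref{eq:weights}.

On $(h_a,h_b)$ we always have $N=\mu f_c-f_b-\lambda$. Since $f_b$ and $f_c/f_b$ are increasing, so is $N/f_b$. On this interval $N$ therefore changes sign at most once, and only from negative to positive.

If $A\ge\pi/2$, then $N=\mu+\lambda f_a-f_b<0$ on $(h_b,h_c)$ and $N=2\lambda f_a>0$ on $(h_c,a)$. If $A<\pi/2$, then $h_b<c$ and $h_c<b$, and the remaining values of $N$ are as follows:
\[
\begin{array}{c|c|c|c}
\text{interval}&\text{where }\rho<h_c&\text{where }\rho>h_c&\text{sign}\\\hline
(h_b,c)&S+\mu(1+f_c)&2S&+\\
(c,b)&\mu+\lambda f_a-f_b&2(\lambda f_a-f_b)&-\\
(b,a)&&2\lambda f_a&+
\end{array}
\]
In both cases the successive signs of $N$ form a subsequence of $-,+,-,+$ ending with $+$.

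\smallskip
\emph{Step 4: the zeros of $M$.}
By Laguerre's rule of signs~\cite[Part~V, Chapter~1]{PS76}, the number of real zeros of $M$, counted with multiplicity, does not exceed the number of sign changes of $N$. For completeness, the rule follows by induction and Rolle's theorem: if $N$ changes sign at $\rho_1$, then $\rho_1^p\frac{d}{dp}(\rho_1^{-p}M(p))$ is an integral of the same form with the function $N(\rho)\log(\rho/\rho_1)$, which has one sign change fewer. Thus $M$ has at most three real zeros.

By~\eqref{eq:special}, $I_0$ and $I_{-2}$ are constant when the area is fixed, so $M(0)=M(-2)=0$. Also by~\eqref{eq:special},
\[
-5M(-4)=D(-4)=\frac{5(\lambda a-b+\mu c)}{24\abs T^3}<0.
\]
The inequality follows from~\eqref{eq:weights}, because $a,b,c$ are the values of the strictly concave function $2R\sqrt{1-x^2}$ at $\cos A,\cos B,\cos C$. Hence $M(-4)>0$. Moreover, $M(p)>0$ for large $p$, since $N$ is positive near $a$.

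The number of zeros of $M$ in $(-4,\infty)$, counted with multiplicity, is therefore even. As it is at most three, these zeros are exactly $-2$ and $0$. It follows that $M>0$ on $(0,\infty)$, and so $D(p)>0$ for $p>1$.
\end{proof}

\section{Parallelograms}\label{sec:parallelograms}

For parallelograms the first three terms of~\eqref{eq:main} suffice. The monotonicity we need comes from an elementary identity for the widths of a single compact set.

\begin{proof}[Proof of Theorem~\ref{th:inverse}\textup{(b)}]
Let $\Omega$ have sides $a,b$, altitudes $H,H'$ and smaller angle $\theta\in(0,\pi/2]$. Place it so that the normals to its sides have directions $0$ and $\theta$. Let $w_K(\phi)$ be the width of $K$ in the direction $\phi$. For small $K$,
\[
F(K)=\frac{(H-w_K(0))(H'-w_K(\theta))}{\sin\theta}.
\]
Comparing the parts of degree two with those in~\eqref{eq:P}, we find that the constant term of~\eqref{eq:main} is $p_1(0)G(\theta)$, where
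\[
G(\theta)=\frac{\E_1[w_K(0)w_K(\theta)]}{\sin\theta}=\E_1\Bigl[w_K(0)\,\frac{w_K(\theta)+w_K(-\theta)}{2\sin\theta}\Bigr].
\]
The second equality uses rotation invariance.

Let $\Sigma_K$ be the surface area measure of the convex hull of $K$, regarded as a measure on the angles of the outer normals. Cauchy's projection formula reads $w_K(\phi)=\frac12\int\abs{\sin(\phi-x)}\,\Sigma_K(dx)$. By the identity $\abs{\xi+\xi'}+\abs{\xi-\xi'}=2\max(\abs\xi,\abs{\xi'})$,
\[
\frac{w_K(\theta)+w_K(-\theta)}{2\sin\theta}=\frac12\int\max\bigl(\abs{\cos x},\,\abs{\sin x}\cot\theta\bigr)\,\Sigma_K(dx).
\]
For $0<\theta<\theta'\le\pi/2$, the integrand at $\theta$ is at least the integrand at $\theta'$, and it is strictly larger on an open arc about $x=\pi/2$. By rotation invariance, $\Sigma_K$ charges this arc with positive probability, and $w_K(0)>0$ almost surely. Hence $G$ is strictly decreasing on $(0,\pi/2]$.

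The $\alpha$-spectrum thus determines $\theta$. It also determines the area $ab\sin\theta$ and the perimeter $2(a+b)$, and therefore the pair $\{a,b\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac14} L. Acu\~na Valverde, Trace asymptotics for fractional Schr\"odinger operators, \emph{J. Funct. Anal.} 266 (2014), 514--559.

\bibitem{AB15} L. Acu\~na Valverde and R. Ba\~nuelos, Heat content and small time asymptotics for Schr\"odinger operators on $\R^d$, \emph{Potential Anal.} 42 (2015), 457--482.

\bibitem{BK08} R. Ba\~nuelos and T. Kulczycki, Trace estimates for stable processes, \emph{Probab. Theory Related Fields} 142 (2008), 313--338.

\bibitem{BKS09} R. Ba\~nuelos, T. Kulczycki and B. Siudeja, On the trace of symmetric stable processes on Lipschitz domains, \emph{J. Funct. Anal.} 257 (2009), 3329--3352.

\bibitem{BY13} R. Ba\~nuelos and S. Y{\i}ld{\i}r{\i}m Yolcu, Heat trace of non-local operators, \emph{J. London Math. Soc.} 87 (2013), 304--318.

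\bibitem{BS88} M. van den Berg and S. Srisatkunarajah, Heat equation for a region in $\R^2$ with a polygonal boundary, \emph{J. London Math. Soc.} 37 (1988), 119--127.

\bibitem{BG59} R. M. Blumenthal and R. K. Getoor, The asymptotic distribution of the eigenvalues for a class of Markov operators, \emph{Pacific J. Math.} 9 (1959), 399--408.

\bibitem{BG60} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, \emph{Trans. Amer. Math. Soc.} 95 (1960), 263--273.

\bibitem{Dr97} T. A. Driscoll, Eigenmodes of isospectral drums, \emph{SIAM Rev.} 39 (1997), 1--17.

\bibitem{Du88} C. Durso, \emph{On the inverse spectral problem for polygonal domains}, Ph.D. thesis, MIT, 1988.

\bibitem{FPY93} P. Fitzsimmons, J. Pitman and M. Yor, Markovian bridges: construction, Palm interpretation, and splicing, in \emph{Seminar on Stochastic Processes, 1992}, Birkh\"auser, 1993, 101--134.

\bibitem{FG16} R. L. Frank and L. Geisinger, Refined semiclassical asymptotics for fractional powers of the Laplace operator, \emph{J. Reine Angew. Math.} 712 (2016), 1--37.

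\bibitem{Ga82} J. Gates, Recognition of triangles and quadrilaterals by chord length distribution, \emph{J. Appl. Probab.} 19 (1982), 873--879.

\bibitem{Go96} A. Goldman, Le spectre de certaines mosa\"iques poissoniennes du plan et l'enveloppe convexe du pont brownien, \emph{Probab. Theory Related Fields} 105 (1996), 57--83.

\bibitem{GWW92} C. Gordon, D. Webb and S. Wolpert, Isospectral plane domains and surfaces via Riemannian orbifolds, \emph{Invent. Math.} 110 (1992), 1--22.

\bibitem{GM13} D. Grieser and S. Maronna, Hearing the shape of a triangle, \emph{Notices Amer. Math. Soc.} 60 (2013), 1440--1447.

\bibitem{GL22} T. Grzywny and J. Lenczewska, Asymptotic expansion of the nonlocal heat content, arXiv:2202.11662.

\bibitem{Iv16} V. Ivrii, Spectral asymptotics for fractional Laplacians, arXiv:1603.06364.

\bibitem{Kac66} M. Kac, Can one hear the shape of a drum?, \emph{Amer. Math. Monthly} 73 (1966), no.~4, part~II, 1--23.

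\bibitem{LR15} Z. Lu and J. Rowlett, The sound of symmetry, \emph{Amer. Math. Monthly} 122 (2015), 815--835.

\bibitem{MS26} M. Martirosyan and R. Sargsyan, A closed form for the chord-power integral $I_2$ of a triangle, arXiv:2605.24616.

\bibitem{OH26} J. O'Hara, Identification of generic polygonal domains by integral-geometric invariants, arXiv:2608.02288.

\bibitem{OS18} J. O'Hara and G. Solanes, Regularized Riesz energies of submanifolds, \emph{Math. Nachr.} 291 (2018), 1356--1373.

\bibitem{PS76} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\end{thebibliography}

\end{document}
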